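# Critical well-posedness and sharp regularity of the global attractor for fractional electroconvection in bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-dimensional electroconvection with charge dissipation $\Lambda^\alpha$, $0<\alpha\le1$, in a bounded domain. We prove that weak solutions are unique for initial velocity in $L^2$ and initial charge in the scale-critical space $L^{4/(1+\alpha)}$. For the physical value $\alpha=1$ this is unconditional well-posedness in $L^2\times L^2$. For every $\alpha$ there is a global attractor which attracts all weak solutions. It is compact, attracting and finite dimensional in all Sobolev norms of the charge of order less than $\alpha+\frac52$ or $\alpha+\frac12$, according to whether or not the charge source vanishes on the boundary. Both thresholds are sharp.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded connected open set with smooth boundary. Let $L=-\Delta$ with Dirichlet conditions, $\Lambda=L^{1/2}$ and $R=\nabla\Lambda^{-1}$. For $0<\alpha\le 1$ consider

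$$
\begin{aligned}
&\partial_tq+u\cdot\nabla q+\Lambda^\alpha q=g, &&g:=\Delta\Phi,\\
&\partial_tu+u\cdot\nabla u-\Delta u+\nabla\pi=F, &&F:=f-qRq-q\nabla\Phi,\\
&\nabla\cdot u=0,\qquad q|_{\partial\Omega}=0,\quad u|_{\partial\Omega}=0.
\end{aligned}\tag{1.1}
$$

Throughout, $\Phi\in C^\infty(\overline\Omega)$ and $f\in H^{1/2}(\Omega)^2$ are independent of time.

Let $H$ be the $L^2$ closure of the divergence-free fields in $C_c^\infty(\Omega)^2$. Let $\mathbb P$ be the projection onto $H$ and $A$ the Stokes operator. We write $(\lambda_j,e_j)$ for the eigenpairs of $L$ and $\phi_j$ for the eigenfunctions of $A$. For real $\sigma$ put $X^\sigma=D(\Lambda^\sigma)$ and $V^\sigma=D(A^{\sigma/2})$, defined by duality if $\sigma<0$. Both norms are denoted by $|\cdot|_\sigma$, while $\|\cdot\|_r$ is the $L^r(\Omega)$ norm. Set

$$
p=\frac4{1+\alpha},\qquad \mathcal H=L^2\times H,\qquad \mathcal Y=L^p\times H,\qquad \mathcal V=X^1\times V^1 .
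$$

### Previous results

Constantin, Elgindi, Ignatova and Vicol [CEIV] proved global well-posedness for $\alpha=1$ and $H^2$ data. On the torus, with $\alpha=1$, Abdo and Ignatova [AI1] treated data in $L^4\times H^1$ and constructed a finite-dimensional attractor.

In bounded domains, Abdo and Ignatova [AI2] proved well-posedness in $\mathcal V$ for all $\alpha\in(0,1]$, with exponential decay when $f=\Phi=0$. Their Theorem 3 gives an attractor for data in $\mathcal V$ that is compact, attracting and finite dimensional in the weaker norm of $\mathcal H$. Their Theorem 4, restricted to $\alpha=1$, upgrades this to $\mathcal V$ and asserts that the attractor is bounded in every $H^k(\Omega)$. These two theorems are stated with a potential $\Phi$, and their proofs are written for $\Phi=0$.

The best uniqueness theorem known to me in bounded domains is that of Abdo, Germany and Lin [AGL]. It covers $\alpha=1$, $f=\Phi=0$ and $(q_0,u_0)\in L^4\times V^1$. It also allows a magnetic field, which is not considered here.

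### New results

A *weak solution* is a pair

$$q\in C_w([0,\infty);L^2),\qquad u\in C_w([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V^1)$$

such that, for all $j$ and in the sense of distributions in time,

$$
\begin{aligned}
\tfrac{d}{dt}(q,e_j)-(q,u\cdot\nabla e_j)+(q,\Lambda^\alpha e_j)&=(g,e_j),\\
\tfrac d{dt}(u,\phi_j)+(u\cdot\nabla u,\phi_j)+(\nabla u,\nabla\phi_j)&=(F,\phi_j).
\end{aligned}
$$

No energy inequality is assumed. Define

$$
\sigma_*=\alpha+\gamma_*,\qquad 
\gamma_*=\begin{cases}5/2&\text{if }\Delta\Phi=0\text{ on }\partial\Omega,\\ 1/2&\text{otherwise.}\end{cases}
$$

Call $(\sigma,s)$ *admissible* if $0\le\sigma<\sigma_*$ and $0\le s<5/2$.

**Theorem 1 (well-posedness and smoothing).** Let $0<\alpha\le1$.

(a) Every datum in $\mathcal H$ has a weak solution.

(b) For data in $\mathcal Y$ the weak solution is unique and lies in $C([0,\infty);\mathcal Y)$. The solution maps $S(t):\mathcal Y\to\mathcal Y$ are continuous.

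(c) Let $\rho,\tau>0$ and let $(\sigma,s)$ be admissible. There is a constant $C$ such that every weak solution with $\|(q_0,u_0)\|_{\mathcal H}\le\rho$ satisfies
$$\|q(t)\|_\infty+|q(t)|_\sigma+|u(t)|_s\le C\qquad(t\ge\tau).$$
If $f=\Phi=0$, then also $|q(t)|_\sigma+|u(t)|_s\le Ce^{-ct}$ for $t\ge\tau$, with $c>0$.

(d) If $f\in C^\infty(\Omega)$, the same uniform boundedness holds in $H^k(\Omega')$ for all $k$ and all $\Omega'\Subset\Omega$.

**Theorem 2 (attractor).** Let $0<\alpha\le1$. The semigroup $S(t)$ has a global attractor $\mathcal A$ in $\mathcal Y$. For every admissible $(\sigma,s)$:

(a) $\mathcal A$ is compact and connected, and has finite fractal dimension, in $X^\sigma\times V^s$.

(b) The distance in $X^\sigma\times V^s$ from $(q(t),u(t))$ to $\mathcal A$ tends to zero, uniformly over all weak solutions with data in a bounded subset of $\mathcal H$.

If $f\in C^\infty(\Omega)$, then $\mathcal A$ is bounded in $H^k(\Omega')$ for all $k$ and all $\Omega'\Subset\Omega$.

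**Theorem 3 (sharpness).** Let $0<\alpha\le1$, and let $\Omega$ be any domain as above.

(a) If $\Delta\Phi$ does not vanish identically on $\partial\Omega$, then $\mathcal A$ contains a steady state with $q\notin H^{\alpha+1/2}(\Omega)$.

(b) There are $\Phi_1\in C_c^\infty(\Omega)$ and a divergence-free $f_1\in C_c^\infty(\Omega)^2$ such that, for all small $\varepsilon>0$, the attractor for $(\Phi,f)=\varepsilon(\Phi_1,f_1)$ contains a steady state with $q\notin H^{\alpha+5/2}(\Omega)$.

**Comparison.** Theorem 1(b) enlarges the uniqueness class from $H^1\times H^1$ to $L^{4/(1+\alpha)}\times L^2$ for every $\alpha$. For $\alpha=1$ it improves $L^4\times H^1$ to $L^2\times L^2$.

Both spaces are critical. The space $L^2$ is invariant under the Navier–Stokes scaling. The space $L^p$ is invariant under
$$(q,u)\mapsto(\lambda^{(1+\alpha)/2}q,\lambda^{\alpha-1}u)(\lambda x,\lambda^\alpha t),$$
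which preserves the unforced charge equation and the balance between $\Delta u$ and $qRq$. For $\alpha<1$ we do not decide uniqueness when $q_0\in L^2\setminus L^p$.

Theorems 2 and 3 determine exactly when $\mathcal A$ is a finite-dimensional attractor in $\mathcal V$. This holds for every $\alpha$ if $\Delta\Phi|_{\partial\Omega}=0$. Otherwise it holds if and only if $\alpha>1/2$.

Theorem 3(b) also shows that smoothness up to the boundary, as stated in Theorem 4(g) of the arXiv version of [AI2], fails for some nonzero potentials, even with compactly supported smooth data. There is no conflict in the case $\Phi=0$, where the charge vanishes on the attractor.

**Methods and credit.** The proofs rest on one integration by parts, (3.1), which has no boundary term because $u$ vanishes on $\partial\Omega$. Several ideas come from other settings.

- The renormalization argument is that of DiPerna–Lions [DL], with the heat-semigroup commutator of Ambrosio–Trevisan [AT].
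- The $L^\infty$ bound uses De Giorgi iteration as in [CV].
- Formula (3.8) is a Dirichlet version of the stress-tensor identity used for Riesz interactions in [Se].
- The initial layer is handled by Yudovich's method [Yu]. Related weak-norm uniqueness proofs for the Boussinesq system are in [DP, LLT].
- The dimension argument is a variant of the method of short trajectories [MP].
- The number $5/2$ also occurs as the threshold in Iwabuchi's Leibniz rule for the Dirichlet Laplacian [Iw].

## 2. Standard facts

Let $d(x)=\operatorname{dist}(x,\partial\Omega)$, $P_t=e^{-tL}$, $\Omega_T=\Omega\times(0,T)$ and $\kappa=4/(2-\alpha)$.

**(F1)** ([LM, FM, CF].) For $\sigma\ge0$, both $X^\sigma$ and $V^\sigma$ embed in $H^\sigma$. In particular $X^{\alpha/2}\subset L^\kappa$ and $V^{1/2}\subset L^4$. With equivalent norms,
$$X^\sigma=H^\sigma\quad(0\le\sigma<\tfrac12),\qquad X^\sigma=\{a\in H^\sigma:a|_{\partial\Omega}=0\}\quad(\tfrac12<\sigma<\tfrac52).$$
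If $a\in X^{1/2}$, then $\int a^2/d<\infty$. For functions supported in a fixed compact subset of $\Omega$, the $X^\sigma$ and $H^\sigma$ norms are equivalent for every $\sigma\ge0$. The maps $\mathbb P:H^\sigma\to V^\sigma$ for $0\le\sigma<\frac12$, and $A^{-1}\mathbb P:H^k\to H^{k+2}$ for integers $k\ge0$, are bounded.

**(F2)** We have $\|Ra\|_2=\|a\|_2$, and $R$ is bounded on $L^r$ for $1<r<\infty$ [JK]. The kernel of $P_t$ lies between $0$ and the heat kernel of $\mathbb R^2$. For $r\in\{2,\infty\}$ and $0<t\le1$, $\|\nabla P_ta\|_r\le Ct^{-1/2}\|a\|_r$ [LSU].

**(F3)** ([CS].) There are $J,W\ge0$ such that, for $a,b\in X^1$,
$$(\Lambda^\alpha a,b)=\iint(a(x)-a(y))(b(x)-b(y))J(x,y)\,dx\,dy+\int abW\,dx.$$

**(F4)** ([CF, Te].) For data in $H$ and force in $L^2(0,T;V^{-1})$, the Navier–Stokes equations have a unique solution in $L^\infty(0,T;H)\cap L^2(0,T;V^1)$. It lies in $C([0,T];H)\cap L^4(\Omega_T)$, has $\partial_tu\in L^2(0,T;V^{-1})$, and satisfies the energy equality. If the force lies in $L^2(\Omega_T)$, then
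$$\sup_{t\le T}t|u(t)|_1^2+\int_0^Tt|u|_2^2\,dt$$
is bounded in terms of $T$, $\|u_0\|_2$ and the $L^2(\Omega_T)$ norm of the force.

**(F5)** (Maximal regularity [GS] and parabolic embedding [LSU, Lemma II.3.3].) Let $\mathcal Mh$ solve the no-slip evolutionary Stokes system with force $h$ and zero initial value. For $1<r<2$ and $T\le1$,
$$\|\mathcal Mh\|_{L^r(0,T;W^{2,r})}+\|\nabla\mathcal Mh\|_{L^{r_1}(\Omega_T)}+\|\mathcal Mh\|_{L^{r_2}(\Omega_T)}\le C_r\|h\|_{L^r(\Omega_T)},$$
where $\frac1{r_1}=\frac1r-\frac14$ and $\frac1{r_2}=\frac1r-\frac12$. Extending $h$ by zero shows that $C_r$ is independent of $T$.

**(F6)** ([Oz], after extension to $\mathbb R^2$.) For $2\le m<\infty$, $\|a\|_m\le C\sqrt m\,\|a\|_2^{2/m}\|a\|_{H^1}^{1-2/m}$, with $C$ independent of $m$.

## 3. A transport identity and three consequences

For $v\in V^1$ write
$$T_v=v\cdot\nabla,\qquad K_v(a,b)=\int_\Omega(\nabla v+\nabla v^{\mathsf T})\nabla a\cdot\nabla b\,dx .$$
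For $a,b\in X^2$ we have $(T_va,b)=-(a,T_vb)$ and
$$(T_va,Lb)+(T_vb,La)=K_v(a,b).\tag{3.1}$$
For smooth compactly supported $v$, this follows by integrating by parts and using $\int v\cdot\nabla(\nabla a\cdot\nabla b)=0$. Both sides are continuous on $V^1\times X^2\times X^2$, which gives the general case. In particular,
$$(\lambda_n-\lambda_m)(T_ve_m,e_n)=K_v(e_m,e_n).\tag{3.2}$$

### 3.1. Bounds for every weak solution

**Lemma 4.** Let $(q,u)$ be a weak solution and $g_\infty=\|g\|_\infty$. For $k\ge0$ put $h_k(t)=(|q(t)|-k-g_\infty t)_+$. For $0\le t'<t$ and $2\le r<\infty$,

$$\|q(t)\|_2^2+2\int_{t'}^t|q|_{\alpha/2}^2\le\|q(t')\|_2^2+2\int_{t'}^t(g,q),\tag{3.3}$$

$$\|h_k(t)\|_r\le\|h_k(t')\|_r,\qquad\int_{t'}^t\!\!\int_\Omega h_k^{r(1+\alpha/2)}\le C_r\|h_k(t')\|_r^{r(1+\alpha/2)},\tag{3.4}$$

$$\|q(t)\|_\infty\le Ct^{-1/\alpha}\|q_0\|_2+g_\infty t.\tag{3.5}$$

*Proof. Regularization.* The charge equation holds in $L^2_{\rm loc}([0,\infty);X^{-2})$. Hence $q_\varepsilon=P_\varepsilon q$ is absolutely continuous in time with values in every $X^\sigma$, and
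$$\partial_tq_\varepsilon+T_uq_\varepsilon+\Lambda^\alpha q_\varepsilon=P_\varepsilon g+r_\varepsilon,\qquad (r_\varepsilon,\varphi)=(T_uP_\varepsilon q,\varphi)+(q,T_uP_\varepsilon\varphi).\tag{3.6}$$
For $\varphi\in C_c^\infty(\Omega)$, differentiate $(T_uP_\tau q,P_{\varepsilon-\tau}\varphi)$ in $\tau$ and use (3.1). This gives
$$(r_\varepsilon,\varphi)=\int_0^\varepsilon K_u(P_\tau q,P_{\varepsilon-\tau}\varphi)\,d\tau .$$
Since $\int_0^\varepsilon\tau^{-1/2}(\varepsilon-\tau)^{-1/2}d\tau=\pi$, (F2) yields $\|r_\varepsilon\|_1\le C|u|_1\|q\|_2$. If $q\in X^1$, the same formula yields $\|r_\varepsilon\|_1\le C\sqrt\varepsilon\,|u|_1|q|_1$. By density, $r_\varepsilon(t)\to0$ in $L^1$ for almost every $t$. By dominated convergence, $r_\varepsilon\to0$ in $L^1(\Omega_T)$.

*Convex functions.* Let $\beta$ be convex with $\beta(0)=\beta'(0)=0$ and $\beta'$ bounded and Lipschitz. Put $\gamma(x)=\int_0^x\sqrt{\beta''}$. By Cauchy–Schwarz, $(x-y)(\beta'(x)-\beta'(y))\ge(\gamma(x)-\gamma(y))^2$. Thus (F3) gives the Stroock–Varopoulos inequality
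$$(\Lambda^\alpha q_\varepsilon,\beta'(q_\varepsilon))\ge|\gamma(q_\varepsilon)|_{\alpha/2}^2 .$$
Also $(T_uq_\varepsilon,\beta'(q_\varepsilon))=0$.

Let $b_n\in C^1(\mathbb R)$ vanish on $(-\infty,0]$ and satisfy $b_n''(y)=r(r-1)y^{r-2}\mathbf 1_{(0,n)}(y)$. Take $\beta(t,x)=b_n(|x|-k-g_\infty t)$ and test (3.6) with $\partial_x\beta(t,q_\varepsilon)$. The source contributes a nonpositive term, because $|P_\varepsilon g|\le g_\infty$ implies $\partial_t\beta+(P_\varepsilon g)\partial_x\beta\le0$. The term containing $r_\varepsilon$ tends to zero, because $\partial_x\beta$ is bounded.

At every time, $q_\varepsilon\to q$ in $L^2$. We let $\varepsilon\to0$ and then $n\to\infty$, using Fatou's lemma and $X^{\alpha/2}\subset L^\kappa$. The result is
$$\|h_k(t)\|_r^r+c_r\int_{t'}^t\|h_k^{r/2}\|_\kappa^2\le\|h_k(t')\|_r^r .$$
Hölder's inequality $\int|a|^{2+\alpha}\le\|a\|_2^\alpha\|a\|_\kappa^2$, applied to $a=h_k^{r/2}$, now gives (3.4).

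For (3.3), take $r=2$ and $\beta(x)=b_n(|x|)$, and keep the source term. Then $\gamma(x)=\sqrt2\max(-n,\min(x,n))$. The same limits apply, by lower semicontinuity of $|\cdot|_{\alpha/2}$.

*De Giorgi iteration.* Fix $t,M>0$. Put $k_n=M(1-2^{-n})$, $t_n=t(1-2^{-n})$ and $y_n=\|h_{k_n}(t_n)\|_2^2$. We have $h_{k_{n+1}}^2\le(2^{n+1}/M)^\alpha h_{k_n}^{2+\alpha}$. So (3.4) with $r=2$ gives
$$y_{n+1}\le\frac{2^{n+1}}t\int_{t_n}^{t_{n+1}}\|h_{k_{n+1}}\|_2^2\le\frac{C\,2^{(1+\alpha)n}}{tM^\alpha}\,y_n^{1+\alpha/2}.$$
Hence $y_n\to0$ if $\|q_0\|_2^\alpha\le c\,tM^\alpha$ with $c$ small. Since $\|h_M(t)\|_2^2\le y_n$ for all $n$, (3.5) follows. ∎

### 3.2. The electric force

For $a,b\in L^2$ and $v\in V^{3/2}\subset L^\infty\cap W^{1,4}$, define
$$\mathcal T(a,b,v)=\int_\Omega(aRb+bRa)\cdot v\,dx.$$

**Lemma 5.** For $0<\delta\le\frac12$,
$$|\mathcal T(a,b,v)|\le C_\delta\,|a|_{\delta-1}\,\|b\|_{4/(1+2\delta)}\,\|\nabla v\|_4.\tag{3.7}$$

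*Proof.* By antisymmetry and (3.2),
$$\mathcal T(e_m,e_n,v)=(\lambda_m^{-1/2}-\lambda_n^{-1/2})(T_ve_m,e_n)=\frac{K_v(e_m,e_n)}{\sqrt{\lambda_m\lambda_n}\,(\sqrt{\lambda_m}+\sqrt{\lambda_n})}.$$
Therefore, if $a$ and $b$ are finite sums of eigenfunctions,
$$\mathcal T(a,b,v)=\int_0^\infty\!\!\int_\Omega(\nabla v+\nabla v^{\mathsf T})\,Re^{-z\Lambda}a\cdot Re^{-z\Lambda}b\,dx\,dz.\tag{3.8}$$

We estimate the right side of (3.8) for general $a,b$. By Cauchy–Schwarz in $z$ and Hölder's inequality in $x$, it is at most $C\|\nabla v\|_4I_1I_2$, where
$$I_1^2=\int_0^\infty z^{1-2\delta}\|e^{-z\Lambda}a\|_2^2\,dz=c_\delta|a|_{\delta-1}^2,\qquad I_2=\Big\|\Big(\int_0^\infty z^{2\delta-1}|Re^{-z\Lambda}b|^2dz\Big)^{1/2}\Big\|_4 .$$
By the Marcinkiewicz–Zygmund theorem, a bounded operator on $L^4$ is also bounded on Hilbert-space-valued $L^4$. So we may remove $R$ from $I_2$ at the cost of a constant.

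Subordination and (F2) give
$$|e^{-z\Lambda}b(x)|\le C\int_\Omega z\,(z^2+|x-y|^2)^{-3/2}|b(y)|\,dy.$$
Since $\int_0^\infty z^{2\delta+1}(z^2+r^2)^{-3}dz=c\,r^{2\delta-4}$, the Minkowski and Hardy–Littlewood–Sobolev inequalities give
$$I_2\le C\Big\|\int_\Omega|x-y|^{\delta-2}|b(y)|\,dy\Big\|_4\le C\|b\|_{4/(1+2\delta)}.$$
The case $\delta=\frac12$ shows that the right side of (3.8) is continuous on $L^2\times L^2$. So is the left side. Hence (3.8) holds for all $a,b\in L^2$, and (3.7) follows. ∎

### 3.3. Gain of derivatives

**Lemma 6.** Let $s>2$, $0\le\sigma\le s$, $m\in\{2,\infty\}$ and $I=[t-\tau,t]$. Let $v\in L^m(I;V^1\cap H^s)$. If $s\ge\frac52$, assume that $v$ is supported in a fixed compact subset of $\Omega$. Suppose that $a\in C_w(I;L^2)$ is a weak solution of
$$\partial_ta+T_va+\Lambda^\alpha a=b,\qquad a,b\in L^\infty(I;X^\sigma).$$
Then for every $\sigma'<\sigma+\alpha(1-\frac1m)$,
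$$|a(t)|_{\sigma'}\le C\mathcal N,\qquad \mathcal N:=(1+\|v\|_{L^m(I;H^s)})\|a\|_{L^\infty(I;X^\sigma)}+\|b\|_{L^\infty(I;X^\sigma)} .$$
The constant depends only on $\Omega$, $\tau$, the exponents and, if present, the compact set.

*Proof. A bound for $K_v$.* Let $a_1,a_2$ be finite sums of eigenfunctions. Since $H^{s-1}$ is an algebra,
$$\big\|\nabla\cdot\big((\nabla v+\nabla v^{\mathsf T})\nabla a_1\big)\big\|_{H^{s-2}}\le C\|v\|_{H^s}|a_1|_s.$$
By (F1) we may replace the norm on the left by $|\cdot|_{s-2}$, because either $s-2<\frac12$ or the function has compact support. Thus $|K_v(a_1,a_2)|\le C\|v\|_{H^s}|a_1|_s|a_2|_{2-s}$. The form $K_v$ is symmetric, so interpolation gives
$$|K_v(a_1,a_2)|\le C\|v\|_{H^s}|a_1|_{2-\sigma}|a_2|_\sigma\qquad(2-s\le\sigma\le s).\tag{3.9}$$

*A spectral commutator.* Fix a real $\psi\in C_c^\infty((\frac14,8))$ with $\psi=1$ on $[1,4]$, and write $\psi(\xi)=\int\widehat\psi(\eta)e^{i\eta\xi}d\eta$. For $N>0$ let $h=N^{-2}$ and $Q=\psi(hL)$. Extend $K_v$ complex-bilinearly. Then
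$$([T_v,Q]a_1,a_2)=-ih\int_{\mathbb R}\eta\,\widehat\psi(\eta)\int_0^1K_v\big(e^{i\eta hyL}a_1,e^{i\eta h(1-y)L}a_2\big)\,dy\,d\eta .$$
Indeed, for $a_1=e_j$ and $a_2=e_n$ both sides equal $(\psi(h\lambda_j)-\psi(h\lambda_n))(T_ve_j,e_n)$, by (3.2). The exponentials are unitary on every $X^\sigma$, so (3.9) gives
$$|([T_v,Q]a_1,a_2)|\le CN^{-2}\|v\|_{H^s}|a_1|_{2-\sigma}|a_2|_\sigma.\tag{3.10}$$
By density this holds for all $a_2\in X^\sigma$.

*The energy estimate.* The operator $Q$ has finite rank, so we may test the equation with $Q^2a$. Since $(T_vQa,Qa)=0$,
$$\tfrac12\tfrac d{dt}\|Qa\|_2^2+|Qa|_{\alpha/2}^2=([T_v,Q]Qa,a)+(Qb,Qa).$$
Only frequencies $\sqrt{\lambda_j}$ comparable to $N$ occur in $Qa$. Hence (3.10) gives
$$\tfrac d{dt}\|Qa\|_2+cN^\alpha\|Qa\|_2\le CN^{-\sigma}\big(\|v\|_{H^s}|a|_\sigma+|b|_\sigma\big).$$
Integrating over $I$ and using Hölder's inequality in time,
$$\|Qa(t)\|_2\le C\big(e^{-cN^\alpha\tau}+N^{-\sigma-\alpha(1-1/m)}\big)\mathcal N .$$
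Multiply by $N^{\sigma'}$ and sum over $N=2^j\sqrt{\lambda_1}$, $j\ge0$. ∎

## 4. Existence, smoothing and decay

### 4.1. Energy bounds and Theorem 1(a)

Since $\frac12+\frac1\kappa<1$ and $V^1\subset L^r$ for all $r<\infty$,
$$|F|_{-1}\le C\big(\|f\|_2+\|\nabla\Phi\|_\infty\|q\|_2+\|q\|_2|q|_{\alpha/2}\big).$$
By (3.3), every weak solution has $F\in L^2(0,T;V^{-1})$. So (F4) applies, and
$$\tfrac d{dt}\|u\|_2^2+|u|_1^2\le|F|_{-1}^2.\tag{4.1}$$
Apply Gronwall's inequality first to (3.3) and then to (4.1). For data of $\mathcal H$-norm at most $\rho$ we get
$$\|q(t)\|_2^2+\|u(t)\|_2^2+\int_t^{t+1}\big(|q|_{\alpha/2}^2+|u|_1^2\big)\le C_\rho e^{-ct}+C_*.\tag{4.2}$$
Here $C_*$ is independent of $\rho$, and $C_*=0$ if $f=\Phi=0$.

The Galerkin approximations in the bases $e_j,\phi_j$ satisfy the same bounds. Their time derivatives are bounded in $L^2(0,T;X^{-2}\times V^{-1})$. By the Aubin–Lions lemma, a subsequence converges strongly in $L^2(0,T;\mathcal H)$ for every $T$. This suffices to pass to the limit in $uq$, $u\otimes u$ and $qRq$, and proves Theorem 1(a).

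We shall also need a steady solution. By the same energy inequalities, each Galerkin system has a forward-invariant product of two closed balls. By Brouwer's theorem it has an equilibrium. These equilibria satisfy
$$|q|_{\alpha/2}\le C\|g\|_2,\qquad|u|_1\le|F|_{-1}.\tag{4.3}$$
By compactness we obtain a steady weak solution satisfying (4.3).

### 4.2. Proof of Theorem 1(c)

Call a function of time *controlled* if, for all $\rho,\tau>0$, it is bounded on $[\tau,\infty)$ uniformly over weak solutions with data of norm at most $\rho$. Call it *$L^2$-controlled* if its $L^2(t,t+1)$ norm is controlled. All bounds below remain uniform if $(\Phi,f)$ is replaced by $\varepsilon(\Phi,f)$ with $0<\varepsilon\le1$.

*Step 1: first bounds.* By (4.2) and time translates of (3.5), $\|q\|_\infty$ is controlled. So $\|F\|_2$ is controlled. By (F4), $|u|_1$ is controlled and $|u|_2$ is $L^2$-controlled. Next,
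$$\|u\cdot\nabla u\|_2\le\|u\|_{10}\|\nabla u\|_{5/2}\le C|u|_1^{9/5}|u|_2^{1/5},$$
so the $L^{10}(t,t+1;L^2)$ norm of $u\cdot\nabla u$ is controlled.

We have $|e^{-tA}v|_{3/2}\le Ct^{-3/4}\|v\|_2$ and $t^{-3/4}\in L^{10/9}(0,1)$. Duhamel's formula therefore shows that $|u|_{3/2}$ is controlled. Since $H^{3/2}$ is an algebra, $\|u\cdot\nabla u\|_{H^{1/2}}$ is controlled as well.

*Step 2: a product estimate.* For $0<\delta<\sigma\le\frac12$,
$$\|F\|_{H^\delta}\le C(\|q\|_\infty)\,(1+|q|_\sigma).\tag{4.4}$$
To see this, put $\vartheta=(1+\delta)/(1+\sigma)<1$. Hölder's inequality gives
$$\iint\frac{|a(x)-a(y)|^2|b(x)|^2}{|x-y|^{2+2\delta}}\le C\|a\|_{H^\sigma}^{2\vartheta}\Big(\iint|a(x)-a(y)|^2|b(x)|^{2/(1-\vartheta)}\Big)^{1-\vartheta}.$$
Apply this with $(a,b)=(q,Rq)$ and $(a,b)=(Rq,q)$. We have $\|Rq\|_{H^\sigma}\le C|q|_\sigma$, and $\|Rq\|_r\le C_r\|q\|_\infty$ for $r<\infty$. This bounds the Gagliardo seminorm of $qRq$. The other terms in $F$ are immediate.

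*Step 3: the first gain.* Take $0<\delta<\alpha/2$. By (4.2) and (4.4), $|\mathbb P(F-u\cdot\nabla u)|_\delta$ is $L^2$-controlled. The linear Stokes estimate
$$\int_t^{t+1}|u|_{2+\delta}^2\le|u(t)|_{1+\delta}^2+\int_t^{t+1}|\mathbb P(F-u\cdot\nabla u)|_\delta^2$$
shows that $|u|_{2+\delta}$ is $L^2$-controlled. Lemma 6, with $m=2$ and $\sigma=0$, shows that $|q|_{\alpha/4}$ is controlled.

*Step 4: iteration.* Suppose that $|q|_\sigma$ is controlled for some $\sigma>0$. By (4.4) and (F1), $|\mathbb P(F-u\cdot\nabla u)|_\delta$ is controlled for $0\le\delta<\min(\sigma,\frac12)$. By Duhamel's formula,
$$|u|_s\ \text{ is controlled for all }s<2+\min(\sigma,\tfrac12).\tag{4.5}$$
If $\sigma<\gamma_*$, then $g\in X^\sigma$ by (F1), and we can choose $s$ in (4.5) with $s>\max(2,\sigma)$. Lemma 6 with $m=\infty$ then controls $|q|_{\sigma'}$ for every $\sigma'<\sigma+\alpha$.

Finitely many iterations reach any prescribed exponent below $\gamma_*+\alpha=\sigma_*$. As $\sigma_*>\frac12$, (4.5) gives every $s<\frac52$.

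If $f=\Phi=0$, interpolate these bounds with (4.2) to obtain exponential decay. ∎

### 4.3. Proof of Theorem 1(d)

Say that a function is *locally controlled in $H^\sigma$* if its product with each $\chi\in C_c^\infty(\Omega)$ has controlled $H^\sigma$ norm. Consider the statement
$$(\mathrm I_\sigma):\qquad q\text{ is locally controlled in }H^\sigma,\text{ and }u\text{ in }H^{\max(\sigma,9/4)}.$$
Theorem 1(c) gives $(\mathrm I_{1/2})$. We show that $(\mathrm I_\sigma)$ implies $(\mathrm I_{\sigma+\alpha/2})$ for $\sigma\ge\frac12$.

*The nonlocal terms.* Let $G_\lambda=(\lambda+L)^{-1}$ for $\lambda\ge0$. We claim that, for every cutoff $\chi$,
$$|\chi G_\lambda q|_{\nu+\mu}\le C(1+\lambda)^{\mu/2-1}\qquad(0\le\nu\le\sigma,\ 0\le\mu\le2),\tag{4.6}$$
with $C$ controlled. For $\nu=0$ this follows from the spectral theorem. Suppose it holds for some $\nu$ and all cutoffs. The operator $[L,\chi]$ has order one and compactly supported coefficients. So the case $\mu=2$ bounds $[L,\chi]G_\lambda q$ in $X^{\nu+1}$. The identity
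$$\chi G_\lambda q=G_\lambda\big(\chi q+[L,\chi]G_\lambda q\big)$$
then gives (4.6) for all exponents up to $\min(\nu+1,\sigma)$. This proves the claim.

Put $\delta=\alpha/4$. We use (4.6) with $\nu=\sigma$ and $\mu=1-\delta$ in the formulas
$$\Lambda^{-1}=\frac1\pi\int_0^\infty\lambda^{-1/2}G_\lambda\,d\lambda,\qquad[\Lambda^\alpha,\chi]=c_\alpha\int_0^\infty\lambda^{\alpha/2}G_\lambda[L,\chi]G_\lambda\,d\lambda .$$
The resulting integrands are bounded by multiples of $\lambda^{-1/2}(1+\lambda)^{-(1+\delta)/2}$ and $\lambda^{\alpha/2}(1+\lambda)^{-(3+\delta)/2}$, which are integrable. Hence $Rq$ is locally controlled in $H^{\sigma-\delta}$, and $|[\Lambda^\alpha,\chi]q|_{\sigma-\delta}$ is controlled.

*The charge.* It suffices to consider $\chi$ supported in a small disc. Cutting off a local stream function of $u$ gives a compactly supported divergence-free field $v$. It equals $u$ near $\operatorname{supp}\chi$ and is controlled in $H^{\max(\sigma,9/4)}$. Then
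$$(\partial_t+T_v+\Lambda^\alpha)(\chi q)=\chi g+q\,u\cdot\nabla\chi+[\Lambda^\alpha,\chi]q .$$
The right side is controlled in $X^{\sigma-\delta}$. By Lemma 6, $\chi q$ is controlled in $H^{\sigma+\alpha/2}$.

*The velocity.* There is nothing to prove unless $\sigma+\alpha/2>\frac94$. In that case $\sigma-\delta>1$, so $F-u\cdot\nabla u$ is locally controlled in $H^{\sigma-1}$. Let $\omega=\operatorname{curl}u$. Then $(\partial_t-\Delta)(\chi\omega)$ is controlled in $H^{\sigma-2}(\mathbb R^2)$. Duhamel's formula controls $\chi\omega$ in $H^{\sigma-1/2}$. Since $\Delta u=\nabla^\perp\omega$, the velocity is locally controlled in $H^{\sigma+1/2}$. ∎

## 5. Uniqueness: proof of Theorem 1(b)

Let $(q_i,u_i)$, $i=1,2$, be weak solutions with data in a fixed compact subset of $\mathcal Y$, and fix $T\ge1$. Put
$$\theta=q_1-q_2,\qquad w=u_1-u_2,\qquad\bar q=\tfrac12(q_1+q_2),$$
$$E=|\theta|_{-1}^2+|w|_{-1/2}^2,\qquad D=|\theta|_{\alpha/2-1}^2+|w|_{1/2}^2 .$$

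### Step 1: the difference inequality

We test the difference equations with $\zeta=L^{-1}\theta$ and $v=A^{-1/2}w$. This is legitimate, and $E$ is absolutely continuous, because
$$(\theta,w)\in L^2(0,T;L^2\times V^1),\qquad\partial_t(\theta,w)\in L^2(0,T;X^{-2}\times V^{-1}).$$
By (3.1), $(\theta,T_{u_1}\zeta)=\frac12K_{u_1}(\zeta,\zeta)$. Also $q_1Rq_1-q_2Rq_2=\theta R\bar q+\bar qR\theta$. Hence
$$
\begin{aligned}
\tfrac12E'+D={}&\tfrac12K_{u_1}(\zeta,\zeta)+\int q_2\,w\cdot\nabla\zeta-\mathcal T(\theta,\bar q,v)\\
&+\int(u_1\otimes w+w\otimes u_2):\nabla v-\int\theta\,\nabla\Phi\cdot v .
\end{aligned}\tag{5.1}
$$
By (F1) and interpolation, $\|\nabla\zeta\|_2^2\le E\le CD$ and
$$\|\nabla\zeta\|_\kappa+\|w\|_4+\|\nabla v\|_4\le CD^{1/2},\qquad\|\nabla v\|_2+|\theta|_{\alpha/4-1}\le CE^{1/4}D^{1/4}.$$

Let $\eta>0$. By compactness of the set of data, there is $k$ with $\|(|q_i(0)|-k)_+\|_p\le\eta$. Put $M=k+g_\infty T$. By (3.4), truncation at height $M$ gives
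$$q_i=q_i^\flat+q_i^\sharp,\qquad\|q_i^\flat\|_\infty\le M,\qquad\|q_i^\sharp\|_p\le\eta\qquad\text{on }[0,T].$$
Since $\frac1p+\frac14+\frac1\kappa=1$,
$$\Big|\int q_2\,w\cdot\nabla\zeta\Big|\le C\eta D+CME^{1/2}D^{1/2}.$$
Apply Lemma 5 with $\delta=\alpha/2$ to the parts $q_i^\sharp$, noting that then $4/(1+2\delta)=p$. Apply it with $\delta=\alpha/4$ to the parts $q_i^\flat$. This gives
$$|\mathcal T(\theta,\bar q,v)|\le C\eta D+CME^{1/4}D^{3/4}.$$
Finally, $|\int\theta\,\nabla\Phi\cdot v|\le C|\theta|_{-1}\|\nabla v\|_2$. So the last two terms of (5.1) are together at most $C(1+\|u_1\|_4+\|u_2\|_4)E^{1/4}D^{3/4}$.

Fix $\eta$ small. Young's inequality gives
$$E'+D\le C\big(1+M^4+\|u_1\|_4^4+\|u_2\|_4^4\big)E+2\int|\nabla u_1||\nabla\zeta|^2.\tag{5.2}$$

### Step 2: splitting the velocity

Write $u_1=U+z$, where $U$ solves the unforced Navier–Stokes equations with $U(0)=u_1(0)$. Put
$$\ell=\frac{2+\alpha}{1+\alpha}\in[\tfrac32,2).$$
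We claim that for some $T_0\in(0,1]$, depending only on $(q_1,u_1)$,
$$z\in L^\ell(0,T_0;W^{2,\ell}),\qquad\lim_{m\to\infty}\frac1m\int_0^{T_0}\|\nabla U\|_m\,dt=0.\tag{5.3}$$

Since $p(1+\alpha/2)=2\ell$, (3.4) gives $q_1\in L^{2\ell}(\Omega_T)$. So the force $F_1$ of the first solution lies in $L^\ell(\Omega_T)$. The field $z$ solves the Stokes system with zero initial value and force
$$h=F_1-u_1\cdot\nabla z-z\cdot\nabla U\in L^{4/3}(\Omega_T).$$
Comparing coefficients in the basis $\phi_j$ shows that $z=\mathcal Mh$. Thus
$$h+\mathcal Kh=F_1,\qquad\mathcal Kh:=u_1\cdot\nabla\mathcal Mh+(\mathcal Mh)\cdot\nabla U .$$
By (F5), for $1<r<2$ the norm of $\mathcal K$ on $L^r(\Omega_{T_0})$ is at most
$$C_r\big(\|u_1\|_{L^4(\Omega_{T_0})}+\|\nabla U\|_{L^2(\Omega_{T_0})}\big).$$
Choose $T_0$ so that this is at most $\frac12$ for both $r=\frac43$ and $r=\ell$. Then $h=\sum_n(-\mathcal K)^nF_1$ in $L^{4/3}$, and the series also converges in $L^\ell$. By (F5), the first claim follows.

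For the second claim, (F4) shows that $b(t)=|U|_1+t^{1/2}|U|_2$ lies in $L^2(0,T_0)$. By (F6),
$$\|\nabla U\|_m\le C\sqrt m\;t^{-1/2+1/m}\,b(t).$$
Split the time integral at $\tau\in(0,T_0)$ and use Cauchy–Schwarz:
$$\frac1m\int_0^{T_0}\|\nabla U\|_m\,dt\le C\|b\|_{L^2(0,\tau)}+C_\tau m^{-1/2}.$$
Letting $m\to\infty$ and then $\tau\to0$ proves (5.3).

### Step 3: closing the estimate

Let $r=2(2+\alpha)/\alpha$. Then $\frac1r=\frac1\ell-\frac12$, so $\nabla z\in L^\ell(0,T_0;L^r)$. Let $r'$ be the conjugate exponent of $r$. Interpolating $L^{2r'}$ between $L^2$ and $L^\kappa$ gives
$$2\int|\nabla z||\nabla\zeta|^2\le C\|\nabla z\|_r\,E^{\frac{1+\alpha}{2+\alpha}}D^{\frac1{2+\alpha}}\le D+C\|\nabla z\|_r^\ell\,E .$$
Since $\|\nabla\zeta\|_4\le C\|\theta\|_2$, there is $N\ge1$, uniform over our solutions, with $\|\nabla\zeta\|_4^2\le N$. For $m>2$, interpolation between $L^2$ and $L^4$ gives
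$$\int|\nabla U||\nabla\zeta|^2\le\|\nabla U\|_m\,N^{2/m}E^{1-2/m}.$$
Thus on $[0,T_0]$, (5.2) becomes
$$E'\le a(t)E+2\|\nabla U\|_m\,N^{2/m}E^{1-2/m}.$$
Here $a\ge0$, and $\|a\|_{L^1(0,T_0)}$ is bounded independently of $m$ and of the second solution.

Set $Y=N^{-1}e^{-\int_0^ta}E$. Then $Y'\le2\|\nabla U\|_mY^{1-2/m}$. Integrate the resulting inequality for $(Y+\varepsilon)^{2/m}$ and let $\varepsilon\to0$. By (5.3), for all large $m$,
$$Y(t)^{2/m}\le Y(0)^{2/m}+\frac4m\int_0^{T_0}\|\nabla U\|_m\,dt\le Y(0)^{2/m}+\frac12 .$$

Keep the first solution fixed, and let the second run through any sequence whose data converge in $\mathcal Y$ to those of the first. Then $\limsup\sup_{[0,T_0]}Y\le2^{-m/2}$ for all large $m$. Hence $E\to0$ uniformly on $[0,T_0]$. On $[T_0,T]$, $\nabla u_1$ is bounded by Theorem 1(c). So (5.2) and Gronwall's inequality give $E\to0$ uniformly on $[0,T]$.

Taking a constant sequence proves uniqueness. For $t>0$, Theorem 1(c) places the sequence at time $t$ in a bounded subset of $(L^\infty\cap X^{1/2})\times V^1$. Such a set is relatively compact in $\mathcal Y$. So the convergence holds in $\mathcal Y$, and $S(t)$ is continuous.

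The same compactness and weak continuity give continuity in time for $t>0$. At $t=0$, $u$ is continuous by (F4). By (3.4), $\limsup_{t\to0}\|q(t)\|_p\le\|q_0\|_p$. Weak continuity and uniform convexity then give $q(t)\to q_0$ in $L^p$. ∎

## 6. The attractor: proof of Theorem 2

By (4.2) and Theorem 1(c), $S(t)$ has a compact absorbing set in $\mathcal Y$. A continuous semigroup on a Banach space with a compact absorbing set has a compact connected global attractor [Te, Theorem I.1.1]. Call it $\mathcal A$.

By invariance and Theorem 1(c), $\mathcal A$ is bounded in every admissible $X^\sigma\times V^s$. Theorem 1(d) gives the interior bounds. Any admissible pair can be increased slightly, so $\mathcal A$ is compact in each admissible space. All these topologies therefore agree on $\mathcal A$, and $\mathcal A$ is connected in each of them.

Weak solutions with data in a bounded subset of $\mathcal H$ lie, at time $1$, in a bounded subset of $\mathcal Y$. From then on they follow $S(t)$, by uniqueness. So they approach $\mathcal A$ uniformly in $\mathcal Y$. Interpolation with Theorem 1(c) gives part (b).

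It remains to bound the dimension. Let $\mathcal W=X^{-1}\times V^{-1/2}$. Let $\xi=(\theta,w)$ be the difference of two trajectories in $\mathcal A$, so that $E=\|\xi\|_{\mathcal W}^2$. On $\mathcal A$, both $q$ and $\nabla u$ are uniformly bounded. So (5.2) gives
$$E'+D\le C_0E,\qquad\sup_{[0,T]}E+\int_0^TD\le C_TE(0).\tag{6.1}$$

Let $\Pi$ be the projection onto the first $n$ eigenfunctions in each component. For $n$ large, $D\ge(C_0+1)\|(1-\Pi)\xi\|_{\mathcal W}^2$. Then $E'+E\le(C_0+1)\|\Pi\xi\|_{\mathcal W}^2$, and
$$E(T)\le e^{-T}E(0)+(C_0+1)\int_0^T\|\Pi\xi\|_{\mathcal W}^2\,dt.\tag{6.2}$$

Test the difference equations with $e_j$ and $\phi_j$ for $j\le n$. Use Lemma 5 and the bound $|(\theta,T_{u_1}e_j)|\le|\theta|_{-1}|T_{u_1}e_j|_1$. This gives $\|\partial_t\Pi\xi\|_{\mathcal W}\le CD^{1/2}$. By (6.1),
$$\|\Pi\xi(t)-\Pi\xi(t')\|_{\mathcal W}^2\le C_T|t-t'|\,E(0)\qquad(t,t'\in[0,T]).$$
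Fix $T$ with $e^{-T}\le\frac1{32}$. For a sufficiently fine partition $\{t_i\}$ of $[0,T]$, (6.2) now gives
$$E(T)\le\tfrac1{16}E(0)+C\sum_i\|\Pi\xi(t_i)\|_{\mathcal W}^2 .$$
Define $\Gamma x=C^{1/2}(\Pi S(t_i)x)_i$. By (6.1), this is a Lipschitz map from $(\mathcal A,\|\cdot\|_{\mathcal W})$ to a finite-dimensional Euclidean space, and
$$\|S(T)x-S(T)y\|_{\mathcal W}\le\tfrac14\|x-y\|_{\mathcal W}+|\Gamma x-\Gamma y|\qquad(x,y\in\mathcal A).$$

There is an integer $k_0$, independent of $r$, such that any subset of $\mathcal A$ of diameter at most $r$ splits into at most $k_0$ pieces on each of which $\Gamma$ varies by at most $r/4$. The image of each piece under $S(T)$ has diameter at most $r/2$. Since $S(T)\mathcal A=\mathcal A$, induction covers $\mathcal A$ by $k_0^j$ sets of diameter at most $2^{-j}\operatorname{diam}\mathcal A$. So the fractal dimension of $\mathcal A$ in $\mathcal W$ is at most $\log_2k_0$.

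By interpolation, the identity map from $(\mathcal A,\|\cdot\|_{\mathcal W})$ to any admissible $X^\sigma\times V^s$ is Hölder continuous. Hölder maps preserve finiteness of the fractal dimension. ∎

## 7. Sharpness: proof of Theorem 3

Steady weak solutions exist by §4.1. They have the regularity given by Theorem 1(c), and so they belong to $\mathcal A$. In particular their velocities are Lipschitz.

**Lemma 7.** Let $u\in V^1\cap W^{1,\infty}$, $a\in X^{\alpha+1/2}$, and $b\in H^\nu(\Omega)$ with $\nu>\frac12$. If $\Lambda^\alpha a+\nabla\cdot(ua)=b$ in $\mathcal D'(\Omega)$, then $b|_{\partial\Omega}=0$.

*Proof.* For $h\in X^{1/2}$, Cauchy–Schwarz and (F1) give
$$\frac1\delta\int_{\{d<\delta\}}|h|\le C\Big(\int_{\{d<\delta\}}\frac{h^2}d\Big)^{1/2}\longrightarrow0\qquad(\delta\to0).\tag{7.1}$$
Take $\eta\in C_c^\infty((0,1))$ with integral $1$, and $\varphi\in C^\infty(\overline\Omega)$. For small $\delta$ put $\psi_\delta=\delta^{-1}\eta(d/\delta)\varphi\in C_c^\infty(\Omega)$. Since $|u|\le Cd$, we have $|\psi_\delta|+|u\cdot\nabla\psi_\delta|\le C/\delta$.

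Both $a$ and $\Lambda^\alpha a$ lie in $X^{1/2}$. So (7.1) gives
$$(b,\psi_\delta)=(\Lambda^\alpha a,\psi_\delta)-(a,u\cdot\nabla\psi_\delta)\to0.$$
By the trace theorem, $(b,\psi_\delta)\to\int_{\partial\Omega}b\varphi$. As $\varphi$ is arbitrary, the lemma follows. ∎

### Proof of (a)

A steady charge $q$ lies in $X^\sigma$ for some $\sigma>\frac12$, so its trace vanishes. If $q\in H^{\alpha+1/2}$, then $q\in X^{\alpha+1/2}$ by (F1). Lemma 7 then gives $g|_{\partial\Omega}=0$, a contradiction. ∎

### Proof of (b)

Fix $\nu=\frac12+\frac\alpha4$. Define
$$B(v,a)=\Delta v\cdot\nabla a+2\sum_{i,j}\partial_iv_j\,\partial_i\partial_ja=\Delta(v\cdot\nabla a)-v\cdot\nabla\Delta a .$$
This bilinear map is continuous from $H^{2+\nu}\times H^{2+\nu}$ to $H^\nu$.

*Step 1: a necessary condition.* Let $\Phi\in C_c^\infty(\Omega)$, and let $(q,u)$ be a steady state with $u\in H^3$. We claim that
$$q\in H^{\alpha+5/2}\quad\Longrightarrow\quad B(u,q)|_{\partial\Omega}=0.\tag{7.2}$$
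By Theorem 1(c), $a=Lq$ lies in $X^\nu$, so its trace vanishes. If $q\in H^{\alpha+5/2}$, then $a\in X^{\alpha+1/2}$ by (F1). Applying $-\Delta$ to the charge equation gives
$$\Lambda^\alpha a+\nabla\cdot(ua)=B(u,q)-\Delta g .$$
Since $g$ has compact support, Lemma 7 proves (7.2).

*Step 2: choice of the data.* Take any nonzero $\Phi_1\in C_c^\infty(\Omega)$ with $\Phi_1\ge0$, and put
$$q^0=\Lambda^{-\alpha}\Delta\Phi_1=-\Lambda^{2-\alpha}\Phi_1 .$$
This function lies in every $X^\sigma$. So it is smooth on $\overline\Omega$ and vanishes on $\partial\Omega$. Outside $\operatorname{supp}\Phi_1$, the semigroup formula for $\Lambda^{2-\alpha}$ gives
$$q^0=c\int_0^\infty t^{\alpha/2-2}P_t\Phi_1\,dt\ge c'\int_0^\infty e^{-t}P_t\Phi_1\,dt=c'(1+L)^{-1}\Phi_1,$$
with $c,c'>0$. By Hopf's lemma, $\partial_nq^0\ne0$ everywhere on $\partial\Omega$.

Let $v_*=\nabla^\perp\big(x_1(q^0)^2\big)$, where $\nabla^\perp=(-\partial_2,\partial_1)$. This field is smooth, divergence free and zero on $\partial\Omega$. It satisfies $v_*\cdot\nabla q^0=(q^0)^2\partial_2q^0$. Hence
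$$B(v_*,q^0)=2|\nabla q^0|^2\,\partial_2q^0\qquad\text{on }\partial\Omega .$$
This is nonzero at a boundary point where $x_2$ is maximal.

For any $v\in V^2\cap C^\infty(\overline\Omega)$ we have
$$B(v,q^0)=(\Delta v\cdot n)\,\partial_nq^0+2\sum_{i,j}\partial_iv_j\,\partial_i\partial_jq^0\qquad\text{on }\partial\Omega .$$
Since $\Delta v$ is divergence free, the normal trace theorem gives $\|B(v,q^0)\|_{H^{-1/2}(\partial\Omega)}\le C\|Av\|_2$.

Choose a divergence-free $f_1\in C_c^\infty(\Omega)^2$ sufficiently close to $Av_*$ in $H$, and put $u^0=A^{-1}f_1$. Then $u^0$ is smooth on $\overline\Omega$, and
$$B(u^0,q^0)|_{\partial\Omega}\not\equiv0.\tag{7.3}$$

*Step 3: perturbation.* For $0<\varepsilon\le1$, let $(q,u)$ be the steady state from §4.1 with data $\varepsilon(\Phi_1,f_1)$. By (4.3), $|q|_{\alpha/2}+|u|_1\le C\varepsilon$. By §4.2, $|u|_s$ is bounded uniformly in $\varepsilon$ for each $s<\frac52$.

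Lemma 6 therefore gives $|q|_{\sigma'}\le C(|q|_\sigma+\varepsilon)$ whenever $0\le\sigma<\frac52$ and $\sigma'<\sigma+\alpha$. By iteration,
$$|q|_\sigma\le C_\sigma\varepsilon\qquad(\sigma<\alpha+\tfrac52).\tag{7.4}$$
The Stokes estimate gives $\|u\|_{H^2}\le C(\|u\|_\infty|u|_1+\|F\|_2)\le C\varepsilon$. The steady equations can be written as
$$\Lambda^\alpha(q-\varepsilon q^0)=-u\cdot\nabla q,\qquad A(u-\varepsilon u^0)=-\mathbb P\big(u\cdot\nabla u+qRq+\varepsilon q\nabla\Phi_1\big).$$
The right sides are $O(\varepsilon^2)$ in $L^2$ and in $H^1$ respectively. So $u/\varepsilon\to u^0$ in $H^3$. By interpolation with (7.4), $q/\varepsilon\to q^0$ in $H^{2+\nu}$. Therefore
$$\varepsilon^{-2}B(u,q)\to B(u^0,q^0)\quad\text{in }H^\nu .$$
Since $\nu>\frac12$, the traces converge. By (7.3), $B(u,q)|_{\partial\Omega}\not\equiv0$ for all small $\varepsilon$. By (7.2), $q\notin H^{\alpha+5/2}(\Omega)$. ∎
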